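\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Conj}[Thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\maxdeg}{maxdeg}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\newcommand\Ga{\mathbb G_{\mathrm a}}
\newcommand\Gm{\mathbb G_{\mathrm m}}

\numberwithin{equation}{section}

\begin{document}

\title[Regularity of compactified commutative groups]{Equivariant compactifications of commutative groups and the Eisenbud--Goto conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


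\begin{abstract}
The Eisenbud--Goto conjecture is false in general, but it is still open for toric varieties. We study it for equivariant compactifications of the other connected commutative linear groups $\Gm^a\times\Ga^b$. For $b\leq1$ these varieties are again toric. We disprove the conjecture for every group with $b\geq3$, and show that no bound linear in the degree holds even for the generators of the ideal. The smallest case, $\Ga^3$, rests on intersection theory on a rational elliptic surface. When the dimension is allowed to grow, the regularity of a compactified vector group can be doubly exponential in a power of the degree. The cases $b\leq 2$, which include the toric one, are not decided here.
\end{abstract}

\maketitle

\section{Introduction}

The ground field $\Bbbk$ is algebraically closed of characteristic zero. Varieties are integral, and they need not be normal. For a projective variety $X\subseteq\mathbb P^r$ we denote its homogeneous ideal by $I(X)$ and its homogeneous coordinate ring by $S(X)$. It is \emph{nondegenerate} when $I(X)$ contains no nonzero linear form.

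Let $M$ be a finitely generated graded module over a standard graded polynomial ring. Write $\beta_{i,j}(M)$ for the number of generators of degree $i+j$ in the $i$-th term of its minimal free resolution. The \emph{Castelnuovo--Mumford regularity} $\reg M$ is the largest $j$ for which some $\beta_{i,j}(M)$ is nonzero. We put $\reg X=\reg S(X)+1$, which equals $\reg I(X)$ unless $X=\mathbb P^r$. If $\maxdeg X$ denotes the largest degree of a minimal generator of $I(X)$, then
$$
\maxdeg X\leq\reg X.
$$
Much of the work on these invariants has been organized around the following prediction.

\begin{Conj}[Eisenbud--Goto \cite{EG}]\label{EGconj}
Every nondegenerate projective variety $X\subseteq\mathbb P^r$ satisfies
$$
\reg X\leq\deg X-\codim X+1.
$$
\end{Conj}

The inequality has been established for
\begin{enumerate}
\item arithmetically Cohen--Macaulay varieties \cite{EG},
\item curves \cite{GLP} and smooth surfaces \cite{Laz},
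\item toric varieties of codimension two \cite{PS}, and
\item simplicial toric varieties of dimension at least three with exactly one singular point \cite{GGG}.
\end{enumerate}

McCullough and Peeva \cite{MP} disproved the conjecture. In their examples the regularity is exponential in a power of the degree. Choe \cite{Choe} then gave counterexamples in each dimension at least three, and Han and Kwak \cite{HK} gave surfaces. No toric counterexample is known. The toric case, together with the weaker inequality $\maxdeg X\leq\deg X$, is discussed by Sturmfels in \cite[Section 4]{Stu}, and it remains open; see \cite{CH} for a recent account. For toric varieties one does have the polynomial bound
\begin{equation}\label{toricbound}
\reg X\leq(r+1)\cdot\deg X\cdot\codim X
\end{equation}
by \cite[Theorem 4.5]{Stu}.

A toric variety is the closure of an orbit of a commutative group, and one may ask whether this property is enough to control the regularity. Every connected commutative linear algebraic group has the form $G=\Gm^a\times\Ga^b$. By a \emph{$G$-compactification} we mean a nondegenerate variety $X\subseteq\mathbb P^r$ that is the closure of an orbit with trivial stabilizer, where $G$ acts on $\mathbb P^r$ through a linear representation. For $b=0$ these are the projective toric varieties. For $a=0$ they are the additive analogues of toric varieties, whose systematic study goes back to Hassett and Tschinkel \cite{HT}; see the survey \cite{AZ}. To our knowledge Conjecture \ref{EGconj} has not been examined before for these groups when $b\geq2$, and no counterexample with a dense orbit of such a group has been recorded.

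We show that the conjecture fails as soon as $b\geq3$. Below, $u_d=\Omega(v_d)$ means that $u_d\geq cv_d$ for some constant $c>0$ and all large $d$.

\begin{Thm}\label{main}
Let $G=\Gm^a\times\Ga^b$ with $a\geq0$ and $b\geq3$.
\begin{enumerate}
\item\label{main1} There is a sequence $(X_d)$ of $G$-compactifications with $\deg X_d\to\infty$ and
$$
\reg X_d\geq\maxdeg X_d=\Omega\bigl((\deg X_d)^{4/3}\bigr).
$$
\item\label{main2} If $b\geq2k+3$ for an integer $k\geq2$, then there is a sequence $(X_d)$ of $G$-compactifications with $\deg X_d\to\infty$ and
$$
\reg X_d=\Omega\bigl((\deg X_d)^{k/2}\bigr).
$$
\item\label{main3} If $b\geq22s+2$ for an integer $s\geq1$, then there is a $G$-compactification $X$ with
$$
\deg X\leq(22s+2)^5\quad\text{and}\quad\reg X\geq2^{2^{s-1}}-2.
$$
\end{enumerate}
\end{Thm}

Since $\codim X<\deg X$, part \eqref{main3} excludes any analogue of \eqref{toricbound} for vector groups. Its growth rate in terms of the degree is also one exponential higher than that of the examples in \cite{MP}.

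The theorem stops short of the toric problem itself. For $b\leq1$ every $G$-compactification is toric (Corollary \ref{toric}), so those groups belong to that problem. The only other case that we leave undecided is $b=2$.

Section \ref{seclinear} describes compactifications by linear systems and attaches a compactified vector group to any space of forms. Section \ref{secinvariant} compares the syzygies of the two objects and estimates the degree. Section \ref{secfamily} constructs two families of spaces of forms with relations of very high degree. Section \ref{secproof} contains the proof of Theorem \ref{main} and a numerical example.

We use the following notation.
\begin{itemize}
\item Angle brackets denote the linear span over $\Bbbk$.
\item For a nonzero finite-dimensional subspace $V$ of a domain over $\Bbbk$, we write $V^j$ for the span of the products of $j$ elements of $V$, and $A(V)=\bigoplus_{j\geq0}V^j$ for the external direct sum. This is a standard graded domain.
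\item Betti numbers and regularity of $A(V)$ are taken over $\Sym V$.
\item $X(V)=\Proj A(V)$ is regarded as a nondegenerate subvariety of $\Proj\Sym V$.
\end{itemize}

\bigskip

\section{Compactifications and linear systems}\label{seclinear}

This section translates the problem into one about spaces of polynomials. The dictionary in the first subsection is standard; compare \cite{HT,AZ}.

\subsection{Invariant linear systems}

For $G=\Gm^a\times\Ga^b$ write
$$
\Bbbk[G]=\Bbbk[t_1^{\pm1},\ldots,t_a^{\pm1},w_1,\ldots,w_b].
$$
A subspace of $\Bbbk[G]$ is \emph{invariant} if it is stable under translation by all elements of $G$.

\begin{Prop}\label{dictionary}
Every $G$-compactification is of the form $X(V)$ for a finite-dimensional invariant subspace $V\subset\Bbbk[G]$. Conversely, if such a subspace contains $1,t_1,\ldots,t_a,w_1,\ldots,w_b$, then $X(V)$ is a $G$-compactification.
\end{Prop}

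\begin{proof}
Let $X$ be the closure of the orbit of $[p]$, where $p\in\Bbbk^{r+1}$. Send a linear form $\ell$ to the function $g\mapsto\ell(gp)$. This map is injective because $X$ is nondegenerate, and its image $V$ is invariant. A form vanishes on $X$ exactly when it vanishes at all vectors $gp$, so $S(X)=A(V)$.

Conversely, $G$ acts on the dual space of $V$, and the evaluation functionals $\mathrm{ev}_g$ make up one orbit. The closure of its image in projective space is $X(V)$. If $V$ contains $1$ and the coordinates, then $g$ can be read off from $[\mathrm{ev}_g]$. Hence the stabilizer is trivial.
\end{proof}

\begin{Cor}\label{toric}
If $b\leq1$, then every $G$-compactification is parametrized by monomials in suitable coordinates. In other words, it is toric.
\end{Cor}

\begin{proof}
An invariant subspace splits under the torus as $V=\bigoplus_\alpha t^\alpha V_\alpha$. If $b=0$, each $V_\alpha$ is $0$ or $\Bbbk$. If $b=1$, each $V_\alpha\subset\Bbbk[w_1]$ is stable under differentiation, so it is zero or equal to $\langle1,w_1,\ldots,w_1^e\rangle$ for some $e$. In both cases $V$ has a basis of monomials.
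\end{proof}

\subsection{Additive hulls}

A space of forms becomes invariant once enough monomials of lower degree are added to it.

\begin{Def}\label{hull}
Let $W\subseteq\Bbbk[w_1,\ldots,w_b]$ be a nonzero space of forms of degree $\delta\geq2$. A \emph{frame} for $W$ is a set $\mathcal B$ of monomials that is closed under taking divisors and contains all variables and all monomials occurring in elements of $W$. The \emph{additive hull} of $W$ with respect to $\mathcal B$ is
$$
V(W,\mathcal B)=W\oplus\langle\mu\in\mathcal B:\deg\mu<\delta\rangle.
$$
\end{Def}

\begin{Prop}\label{cone}
Let $V=V(W,\mathcal B)$ be an additive hull in $b$ variables. Then $X(V)$ is a $\Ga^b$-compactification. Moreover, for all $a\geq0$ and $b'\geq b$ there is a $(\Gm^a\times\Ga^{b'})$-compactification with the same degree and the same graded Betti numbers as $X(V)$.
\end{Prop}

\begin{proof}
A translate of a monomial $\mu$ is the sum of $\mu$ and a linear combination of proper divisors of $\mu$. Thus $V$ is invariant. It contains $1$ and the variables because $\delta\geq2$, so Proposition \ref{dictionary} applies. The same proposition applies to
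$$
V'=V\oplus\langle t_1,\ldots,t_a,w_{b+1},\ldots,w_{b'}\rangle,
$$
which is invariant under the larger group since $1\in V$. The ring $A(V')$ is a polynomial ring over $A(V)$ in the new generators. Therefore $X(V')$ is a cone over $X(V)$.
\end{proof}

\bigskip

\section{Syzygies and degree of an additive hull}\label{secinvariant}

Passing to an additive hull enlarges the degree, but it destroys no syzygy. The reason is that $A(W)$ is an algebra retract of the new ring. The argument below is the usual one for retracts, as in \cite{OHH}.

\begin{Prop}\label{retract}
For an additive hull $V=V(W,\mathcal B)$ we have
$$
\beta_{i,j}(A(V))\geq\beta_{i,j}(A(W))\quad\text{for all }i,j.
$$
In particular $\reg X(V)\geq\reg X(W)$, and every degree of a minimal generator of $I(X(W))$ is the degree of a minimal generator of $I(X(V))$.
\end{Prop}

\begin{proof}
The space $V$ is spanned by forms of degree at most $\delta$. Give weight $j\delta-e$ to a form of degree $e$ in $V^j$. This defines a second grading, by nonnegative integers, on $A(V)$ and on $\Sym V$. The parts of weight zero are $A(W)$ and $\Sym W$.

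The minimal free resolution of $A(V)$ is bigraded, and its generators have nonnegative weights. Take its part of weight zero. A free summand with a generator of positive weight contributes nothing, and one with a generator of weight zero contributes a copy of $\Sym W$ with the same degree shift. We obtain a free resolution of $A(W)$ over $\Sym W$. Its matrices are submatrices of the original ones, so it is minimal.
\end{proof}

The next statement measures the growth of the degree for the two frames that we need.

\begin{Prop}\label{degree}
Let $V=V(W,\mathcal B)$, where $W$ consists of forms of degree $\delta$ in $b$ variables.
\begin{enumerate}
\item\label{degree1} We always have $\dim V-b\leq\deg X(V)\leq\delta^b$.
\item\label{degree2} Suppose that $b=q+3$, that the variables are called $x_1,\ldots,x_q,u,t,v$, and that
\begin{equation}\label{frame}
\mathcal B=\{x^\alpha u^it^jv^l:|\alpha|\leq1,\ i\leq1,\ j\leq\delta,\ l\leq\delta\}.
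\end{equation}
Then $\deg X(V)\leq(q+3)^3\delta^2$.
\end{enumerate}
\end{Prop}

\begin{proof}
The variety $X(V)$ has dimension $b$ by Proposition \ref{cone}. The lower bound in \eqref{degree1} is therefore the inequality $\deg X\geq\codim X+1$, valid for all nondegenerate varieties. For the upper bounds we use
$$
\deg X(V)=\lim_{j\to\infty}\frac{b!\,\dim V^j}{j^b}.
$$
Counting monomials gives $\dim V^j\leq\binom{\delta j+b}{b}$ in general, and
$$
\dim V^j\leq\binom{j+q}{q}(j+1)(\delta j+1)^2
$$
for the frame \eqref{frame}. The corresponding limits are $\delta^b$ and $(q+3)(q+2)(q+1)\delta^2$.
\end{proof}

\bigskip

\section{Families of linear systems with relations of high degree}\label{secfamily}

By the previous section, the case of $\Ga^3$ calls for ternary forms of degree $\delta$ with a minimal relation of degree much larger than $\delta^3$. We first construct five forms with a minimal relation of degree at least of order $\delta^4$. We then give a second construction, which gains strength as the number of variables grows.

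\subsection{A pencil of plane cubics}

Put $K=\Bbbk[x_0,x_1,x_2]$, and choose cubics $f,g\in K$ such that
\begin{itemize}
\item they meet transversally in nine points $p_1,\ldots,p_9$, and
\item every member of the pencil $\langle f,g\rangle$ is reduced and irreducible.
\end{itemize}
A general pair has these properties, because the reducible cubic forms have codimension two. Choose the coordinates so that no $p_i$ lies on $x_0x_1x_2=0$ and $p_1=(1:1:1)$. If $\mathfrak p_i$ is the ideal of $p_i$, then
\begin{equation}\label{powers}
(f,g)^e=\mathfrak p_1^e\cap\cdots\cap\mathfrak p_9^e\quad\text{for all }e\geq0.
\end{equation}
Indeed, powers of a complete intersection ideal are unmixed, and the two sides agree at each $\mathfrak p_i$.

Let $d\geq2$ be prime to $3$, and put $m=d^2$, so that $m\equiv1\pmod3$. Regard $K$ as a subring of $\Bbbk[w_0,w_1,w_2]$ by setting $x_i=w_i^d$. The associated map $\mathbb P^2\to\mathbb P^2$ is \'etale over the nine points. It is the quotient by the group $\Gamma$ of order $m$ that multiplies $w_1$ and $w_2$ by $d$-th roots of unity. Define
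$$
h=(w_1^d-w_0^d)B_1+(w_2^d-w_0^d)B_2,
$$
where $B_1,B_2$ are general forms of degree $d$ in $w_0,w_1,w_2$, and consider
$$
W_d=\langle f,\ g,\ hx_0,\ hx_1,\ hx_2\rangle\subset\Bbbk[w_0,w_1,w_2]_{3d}.
$$
The relations among these five forms are governed by the equation of $h$ over $K$.

\begin{Prop}\label{charpoly}
Write
$$
\chi(T)=\prod_{\gamma\in\Gamma}(T-\gamma h)=\sum_{l=0}^m\chi_lT^l.
$$
\begin{enumerate}
\item\label{char1} The coefficient $\chi_l$ lies in $K$ and is a form of degree $2(m-l)$ in $x_0,x_1,x_2$.
\item\label{char2} The kernel of the $K$-algebra map $K[T]\to\Bbbk[w_0,w_1,w_2]$ with $T\mapsto h$ is generated by $\chi$.
\item\label{char3} The form $\chi_l$ has multiplicity at least $m-l$ at $p_1$. The form $\chi_0$ has multiplicity exactly $m$ at $p_1$ and does not vanish at $p_2,\ldots,p_9$.
\end{enumerate}
\end{Prop}

\begin{proof}
The coefficient $\chi_l$ is $\Gamma$-invariant and has degree $2d(m-l)$ in the $w_i$. Hence all three exponents of each of its monomials are divisible by $d$. This gives \eqref{char1}.

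The $m$ forms $\gamma h$ are pairwise distinct. This is an open condition on $(B_1,B_2)$, and it holds for $B_1=w_0^{d-1}w_1$ and $B_2=w_0^{d-1}w_2$. A polynomial in $K[T]$ that vanishes at $h$ vanishes at every $\gamma h$. Its remainder on division by the monic polynomial $\chi$ has degree less than $m$ and has $m$ roots in a domain, so it is zero. This proves \eqref{char2}.

At a point over $p_1$ the curves $w_1^d=w_0^d$ and $w_2^d=w_0^d$ meet transversally. A point over $p_i$ with $i\geq2$ does not lie on both of them. Since $B_1$ and $B_2$ are general, $h$ vanishes to order exactly one at every point over $p_1$, and it vanishes at no point over $p_2,\ldots,p_9$. The same is then true of each $\gamma h$. Multiplicities at the $p_i$ can be computed on the \'etale cover. Up to sign, $\chi_l$ is the elementary symmetric function of degree $m-l$ in the $\gamma h$, and \eqref{char3} follows.
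\end{proof}

\begin{Thm}\label{cubics}
The space $W_d$ has dimension five, and the ideal of $X(W_d)\subset\mathbb P^4$ has a minimal generator of degree at least
$$
N_d=\frac{4d^4+16d^2-2}{9}.
$$
\end{Thm}

\begin{proof}
Let $S=\Bbbk[y,z,\xi_0,\xi_1,\xi_2]$, and let $J\subset S$ be the ideal of relations among $f,g,hx_0,hx_1,hx_2$. For $\Theta\in S$ put
$$
\widetilde\Theta=\Theta(f,g,Tx_0,Tx_1,Tx_2)\in K[T].
$$
By Proposition \ref{charpoly}, we have $\Theta\in J$ if and only if $\chi$ divides $\widetilde\Theta$. Let $\nu(\Theta)$ be the order of $\widetilde\Theta$ in $T$, with $\nu(\Theta)=\infty$ when $\widetilde\Theta=0$. Consider the integers
$$
j=\frac{5m+1}{3}\quad\text{and}\quad e_0=\frac{(m-1)(4m+5)}{9},
$$
which satisfy $j+e_0=N_d$. We prove two claims.
\begin{itemize}
\item[(a)] Every nonzero form $\Theta\in J$ has $\nu(\Theta)\geq j$, and equality forces $\deg\Theta\geq N_d$.
\item[(b)] Some form $\Theta\in J$ has $\nu(\Theta)=j$.
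\end{itemize}
They imply the theorem. The elements with $\nu>j$ form an ideal of $S$. By (a) it contains all forms in $J$ of degree less than $N_d$, and by (b) it does not contain $J$. Also a nonzero linear form has $\nu\leq1<j$, so $\dim W_d=5$.

Both claims are read off from the blowup $\pi:Y\to\mathbb P^2$ of the nine points. Let $H$ be the pullback of a line, let $E_1,\ldots,E_9$ be the exceptional curves, and put
$$
\Phi=3H-E_1-\cdots-E_9=-K_Y.
$$
The pencil defines a morphism $Y\to\mathbb P^1$. Its fibers have class $\Phi$ and are isomorphic to the members of the pencil, so they are reduced and irreducible. For integers $e$ and $i$ define the class
$$
Z_{e,i}=(3e+i-2m)H-(e-m)E_1-e(E_2+\cdots+E_9).
$$
Then $Z_{e,i}=e\Phi+(i-2m)H+mE_1$. Using $\Phi^2=0$ and $j-2m=-(m-1)/3$ we find
\begin{equation}\label{fiberdegree}
Z_{e,i}\cdot\Phi=3i-5m,\qquad Z_{e,j}\cdot\Phi=1,
\end{equation}
and
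\begin{equation}\label{square}
Z_{e,j}^2=2e+\frac{(m-1)^2}{9}-m^2=2(e-e_0)-1.
\end{equation}

\emph{Proof of} (a). Let $\Theta\in J$ be a form with $\nu(\Theta)=i<\infty$, and put $e=\deg\Theta-i$. The coefficient $P$ of $T^i$ in $\widetilde\Theta$ comes from the part of $\Theta$ that has degree $e$ in $y,z$ and degree $i$ in the $\xi$'s. So $e\geq0$, and $P$ is a nonzero form of degree $3e+i$ in $(f,g)^e$. Since $\chi$ divides $\widetilde\Theta$ and $\chi_0\neq0$, comparison of the lowest terms in $T$ gives $P=\chi_0C$ for a form $C$.

By Proposition \ref{charpoly}, the form $C$ has degree $3e+i-2m$. It has multiplicity at least $e-m$ at $p_1$ and at least $e$ at the other eight points. Therefore
$$
Z=\pi^*\{C=0\}-(e-m)E_1-e(E_2+\cdots+E_9)
$$
is an effective divisor of class $Z_{e,i}$. As $\Phi$ is nef, \eqref{fiberdegree} gives $3i\geq5m$, that is, $i\geq j$.

Suppose that $i=j$. Then $Z\cdot\Phi=1$, so $Z$ is the sum of a section $Z_0$ of $Y\to\mathbb P^1$ and an effective divisor supported on fibers. The fibers are reduced and irreducible, so the latter divisor has class $c\Phi$ with $c\geq0$. Adjunction on $Z_0\cong\mathbb P^1$ gives $Z_0^2=-2-K_Y\cdot Z_0=-1$. Hence $Z^2=2c-1\geq-1$, and \eqref{square} yields $e\geq e_0$. Thus $\deg\Theta=j+e\geq N_d$.

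\emph{Proof of} (b). Fix $e\geq\max\{m,e_0\}$. Consider the forms in $K$ of degree $3e+j-2m$ with multiplicity at least $e-m$ at $p_1$ and at least $e$ at $p_2,\ldots,p_9$. They make up a vector space of dimension at least
$$
\binom{3e+j-2m+2}{2}-\binom{e-m+1}{2}-8\binom{e+1}{2}=1+\frac{Z_{e,j}^2+Z_{e,j}\cdot\Phi}{2}.
$$
This number is $1+e-e_0>0$. Let $C$ be a nonzero such form.

For $0\leq l\leq m$, the product $C\chi_l$ has degree $3(e-l)+(j+l)$. By Proposition \ref{charpoly} it has multiplicity at least $e-l\geq0$ at all nine points, so it lies in $(f,g)^{e-l}$ by \eqref{powers}. Consequently
$$
C\chi_l=\Theta_l(f,g,x_0,x_1,x_2)
$$
for some $\Theta_l\in S$ of degree $e-l$ in $y,z$ and of degree $j+l$ in the $\xi$'s. The sum $\Theta=\Theta_0+\cdots+\Theta_m$ is a form of degree $e+j$ with $\widetilde\Theta=CT^j\chi(T)$. So $\Theta\in J$ and $\nu(\Theta)=j$.
\end{proof}

\begin{Rmk}
The term of order $m^2$ in \eqref{square} is an instance of the classical quadratic growth of heights of sections of an elliptic surface; see \cite{Shioda}. The equation of order $j$ cuts each fiber in one residual point. These points trace out the section $Z_0$, whose large height forces the large degree of the equation.
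\end{Rmk}

\subsection{Linear systems built from an ideal}

The second family starts from an ideal of high regularity. Two ideas in it are known. Rees-type algebras turn the syzygies of an ideal into equations of a variety \cite{MP,CCMPV}. Several polynomials can be stored as the coefficients of a single polynomial in auxiliary variables \cite[Proposition 7.1]{CCMPV}, \cite[Proposition 4.5]{Choe}. We first replace the ideal by a matrix of linear forms and then store each column in this way. As a result only two variables occur to a high power.

\begin{Def}
Let $I\subset Q=\Bbbk[x_1,\ldots,x_q]$ be a nonzero ideal with given homogeneous generators of degrees between $1$ and $d$. A \emph{linearizing set} for $I$ is a set $\mathcal M$ of monomials of degree less than $d$, containing $1$, with the following property. Every element of $\mathcal M\setminus\{1\}$, and every monomial occurring in a generator, is the product of a variable and an element of $\mathcal M$.
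\end{Def}

\begin{Thm}\label{transfer}
Suppose that $I$ has a linearizing set with $N$ elements, and put $\delta=N+1$. Then there is a space $W$ of forms of degree $\delta$ in $\Bbbk[x_1,\ldots,x_q,u,t,v]$ that admits the frame \eqref{frame} and satisfies
$$
\reg X(W)\geq\reg I-d+1.
$$
\end{Thm}

\begin{proof}
Write $\mathcal M=\{\mu_0,\ldots,\mu_{N-1}\}$ with $\mu_0=1$. Let $Q'=Q[x_0]$ have the standard grading, and let $F$ be the free $Q'$-module with basis $\varepsilon_0,\ldots,\varepsilon_{N-1}$ in degree zero. Let $M\subset F$ be the submodule generated by the following elements of degree one.
\begin{itemize}
\item For each $i\geq1$ choose a factorization $\mu_i=x_l\mu_{i'}$, and take $x_0\varepsilon_i-x_l\varepsilon_{i'}$.
\item Write each generator of $I$, term by term, as $\sum c_{l,i}x_l\mu_i$ with $c_{l,i}\in\Bbbk$, and take $\sum c_{l,i}x_l\varepsilon_i$.
\end{itemize}
After setting $x_0=1$, the relations of the first kind identify $\varepsilon_i$ with $\mu_i\varepsilon_0$. Hence the dehomogenization of $F/M$ is $Q/I$.

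We first show that
\begin{equation}\label{linearize}
\reg I\leq\reg M+d-1.
\end{equation}
Assign weight $0$ to $x_0$, weight $1$ to $x_1,\ldots,x_q$, and weight $\deg\mu_i$ to $\varepsilon_i$. Then $M$ is bigraded by degree and weight, and so is the minimal free resolution of $F/M$. Every nonzero bihomogeneous element of $F$ satisfies
$$
\text{weight}\leq\text{degree}+d-1.
$$
The same inequality holds in each term of the resolution, by induction, because each basis element maps to a nonzero element of the preceding term. Dehomogenization is exact on graded modules. It therefore turns this resolution into a free resolution of $Q/I$ over $Q$, graded by weight. It follows that $\reg Q/I\leq\reg F/M+d-1$, which is \eqref{linearize}.

Now let $\iota:F\to\Bbbk[x_1,\ldots,x_q,t]$ be the substitution $x_0\mapsto1$, $\varepsilon_i\mapsto t^i$. It is injective in each degree. Put
$$
W_0=\langle1,x_1,\ldots,x_q\rangle\oplus u\cdot\iota(M_1),
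$$
where $M_1$ is the degree one part of $M$. The rings $A(W_0)$ and $\Sym W_0$ carry a second grading by the degree in $u$. In $u$-degree zero both are $Q'$. In $u$-degree one, $A(W_0)$ is isomorphic to $M$ as a graded $Q'$-module.

Take the part of $u$-degree one of the minimal free resolution of $A(W_0)$. It is a free resolution of $M$ over $Q'$. A generator of degree $e$ contributes generators of degree $e+1$ if its $u$-degree is zero, one generator of degree $e$ if its $u$-degree is one, and nothing otherwise. Hence
\begin{equation}\label{strand}
\reg M\leq\reg A(W_0)+1=\reg X(W_0).
\end{equation}

The elements of $W_0$ have degree at most one in $x_1,\ldots,x_q$, at most one in $u$, and at most $N-1$ in $t$. Let $W$ be obtained by homogenizing them to degree $\delta=N+1$ with the variable $v$. Then \eqref{frame} is a frame for $W$, and setting $v=1$ gives an isomorphism $A(W)\cong A(W_0)$. The result follows from \eqref{linearize} and \eqref{strand}.
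\end{proof}

We will apply this theorem to two families from the literature.

\begin{Ex}\label{choe}
For $k\geq2$ and $d\geq2$ let
$$
J_{k,d}=(z_{i+1}^{d-1}y_i-y_{i+1}^{d-1}z_i,\ y_i^d,\ z_i^d:1\leq i\leq k-1)\subset\Bbbk[y_1,z_1,\ldots,y_k,z_k].
$$
These ideals go back to Caviglia and to Borna and Mohajer. Choe \cite[Theorem 4.3 and Remark 4.4]{Choe} proved that
$$
\reg J_{k,d}\geq(d-1)^k-\sum_{i=1}^{k-2}(d-1)^i+k(d-1).
$$
The powers of single variables with exponent less than $d$ form a linearizing set. So here $q=2k$ and $N=2k(d-1)+1$.
\end{Ex}

\begin{Ex}\label{koh}
For each $s\geq1$, Koh \cite{Koh} constructed an ideal $I_s$ in $q=22s-1$ variables, generated by $22s-3$ quadrics and one linear form, that has a minimal first syzygy of degree at least $2^{2^{s-1}}$. The result is quoted in this form in \cite{MP}. Thus $\reg I_s\geq2^{2^{s-1}}-1$. We may take $d=2$ and the linearizing set $\{1,x_1,\ldots,x_q\}$, so that $N=q+1$.
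\end{Ex}

\bigskip

\section{Proof of the main theorem}\label{secproof}

We now form the additive hulls of the spaces constructed in Section \ref{secfamily}.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{cone} it suffices to give additive hulls in $3$, $2k+3$, and $22s+2$ variables, respectively.

\eqref{main1} Let $d\geq2$ run through the integers prime to $3$. Let $V_d$ be the additive hull of $W_d$ with respect to the set of all monomials in $w_0,w_1,w_2$, and put $X_d=X(V_d)$. Since $\dim V_d\to\infty$, Proposition \ref{degree} gives $\deg X_d\to\infty$ and $\deg X_d\leq27d^3$. Proposition \ref{retract} and Theorem \ref{cubics} then give
$$
\maxdeg X_d\geq N_d\geq\frac{4}{9}d^4\geq\frac{4}{729}(\deg X_d)^{4/3}.
$$

\eqref{main2} Fix $k$, and apply Theorem \ref{transfer} to the ideal $J_{k,d}$ of Example \ref{choe}. We get a space of forms of degree $\delta=2k(d-1)+2\leq2kd$ in $2k+3$ variables. Let $X_d$ be the variety of its additive hull with respect to the frame \eqref{frame}. The hull contains $1,t,\ldots,t^{\delta-1}$, so Proposition \ref{degree} gives
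$$
\deg X_d\to\infty\quad\text{and}\quad\deg X_d\leq(2k+3)^3(2kd)^2.
$$
By Proposition \ref{retract},
$$
\reg X_d\geq\reg J_{k,d}-d+1=\Omega(d^k).
$$
Hence $\reg X_d=\Omega((\deg X_d)^{k/2})$.

\eqref{main3} Apply the same construction to the ideal $I_s$ of Example \ref{koh}. The number of variables is $q+3=22s+2$, and $\delta=q+2$. The resulting variety $X$ satisfies
$$
\deg X\leq(q+3)^3(q+2)^2\leq(22s+2)^5
$$
and $\reg X\geq\reg I_s-1\geq2^{2^{s-1}}-2$.
\end{proof}

\begin{Rmk}
The construction gives no counterexample for $\Ga^2$. In that case $X(W)$ is a point or a curve of degree at most $\delta$, so its regularity is at most $\delta$ by \cite{GLP}. We do not know whether Conjecture \ref{EGconj} holds for compactifications of $\Gm^a\times\Ga^2$.
\end{Rmk}

We close with the numerical invariants of the threefolds in part \eqref{main1}.

\begin{Ex}
The space $V_d$ consists of $W_d$ and all polynomials of degree less than $3d$ in three variables. Hence $\dim V_d=\binom{3d+2}{3}+5$, and
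$$
\codim X_d=\binom{3d+2}{3}+1.
$$
Homogenize with a variable $w_3$ to view $V_d$ as a system of surfaces of degree $3d$ in $\mathbb P^3$. Its base scheme is defined by $w_3$, $f$, $g$, and $h$. The first three equations cut out the $9d^2$ reduced points over $p_1,\ldots,p_9$, and $h$ vanishes at exactly the $d^2$ points over $p_1$. Blowing up these $d^2$ points gives a base point free system, which defines a birational morphism onto $X_d$. Therefore
$$
\deg X_d=27d^3-d^2.
$$
Two members of the family are recorded below.
$$
\begin{array}{c|cccc}
d & \deg X_d & \codim X_d & \deg X_d-\codim X_d+1 & N_d \\ \hline
52 & 3793712 & 644957 & 3148756 & 3254414 \\
61 & 6124766 & 1038221 & 5086546 & 6160322
\end{array}
$$
Since $\reg X_d\geq\maxdeg X_d\geq N_d$, the $\Ga^3$-compactification $X_{52}$ violates Conjecture \ref{EGconj}. The ideal of $X_{61}$ needs a generator whose degree exceeds $\deg X_{61}$.
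\end{Ex}

\bigskip

\end{document}
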